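\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Determining both the source of a wave and its speed from boundary measurements of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of the source $f$ and the speed $c$ of a wave from one boundary measurement. Knox and Moradifam showed that a measurement lasting for all time determines the integrals of $c^{-2}$ against harmonic functions. It therefore distinguishes two speeds if they are ordered, or if $c_2^{-2}-c_1^{-2}$ is harmonic in a subdomain and zero elsewhere. We prove a quantitative form of their theorem on a finite time interval. If one of the two speeds is observable, for instance smooth and non-trapping, then their uniqueness statements hold with a finite time which is the same for all non-negative sources, and ordered speeds satisfy a Lipschitz stability estimate. For nearly constant speeds we replace harmonic functions by arbitrary Lipschitz functions, up to an arbitrarily small relative error, as soon as the time exceeds twice the diameter of the domain. A counterexample in a ball shows that this time is optimal.
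\end{abstract}

\section{Introduction}
Let $u$ solve the Cauchy problem
\begin{eqnarray}\label{waveEq}
\left\{ \begin{array}{ll}
u_{tt}-c^2\Delta u=0 &\text{in } \R^3 \times \R_{+},\\
u(\cdot,0)=f, \ \ u_t(\cdot,0)=0 &\text{in } \R^3.
\end{array} \right.
\end{eqnarray}
We fix a number $M>1$ and a bounded domain $\Omega\subset\R^3$ with smooth boundary and connected exterior $\Omega^e=\R^3\setminus\bar\Omega$. A \emph{speed} is a measurable function $c$ with $M^{-1}\le c\le M$ and $c=1$ outside $\Omega$. A \emph{source} is a real function $f\in L^2(\R^3)$ with supp$(f)\subset\subset\Omega$. The question, which comes from photoacoustic and thermoacoustic tomography, is whether the pair $(f,c)$ can be found from
\[
\Lambda_{f,c}(x,t)=u(x,t),\qquad (x,t)\in\partial\Omega\times(0,T).
\]

For the recovery of one of $f$ and $c$ when the other is given we refer to \cite{SU1,SU2}. When neither is given, the linearized problem is unstable \cite{SU3}. Finch and Hickmann \cite{FH} related the joint problem to transmission eigenvalues and treated radial speeds, and Liu and Uhlmann \cite{LU} introduced a low frequency expansion. With this expansion Knox and Moradifam \cite{KM} proved the following, under a decay assumption on the waves. If $\Lambda_{f_1,c_1}=\Lambda_{f_2,c_2}$ for all $t>0$, then the numbers
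\[
C_j^*:=\int_\Omega c_j^{-2}f_j\,dx,\qquad j=1,2,
\]
are equal, and if they are not zero, then
\begin{equation}\label{KMidentity}
\int_\Omega (c_2^{-2}-c_1^{-2})\varphi\,dx=0\quad\text{for all harmonic }\varphi .
\end{equation}
This gives $c_1=c_2$ when the speeds are \emph{ordered}, meaning $c_1\le c_2$ or $c_1\ge c_2$, and when $c_2^{-2}-c_1^{-2}$ is harmonic in a subdomain and zero outside it. Kian and Uhlmann \cite{KU} allowed all non-zero sources for ordered speeds with a continuous difference and exponential local energy decay. Kian and Liu \cite{KL} proved \eqref{KMidentity} without decay when $\sup c_j<\sqrt2$, and obtained H\"older stability for an inclusion which is a ball.

All of these results need $T=\infty$, because they use the wave at zero frequency. The finite time results for the joint problem that we know of restrict the form of the source or tie it to the speed. They assume a constitutive law \cite{Mo}, an inequality between $f_1-f_2$ and $c_1-c_2$ \cite{MZ}, or that $c^{-2}f$ is a product of two profiles \cite{CJLTZ}. Here we carry the theorem of \cite{KM} over to finite time with no assumption of this kind, and we prove stability.

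We need some notation and two definitions. Let $\|\cdot\|_p$ be the norm of $L^p(\R^3)$. For two pairs $(f_1,c_1)$ and $(f_2,c_2)$ with waves $u_1$ and $u_2$, put
\[
q:=c_2^{-2}-c_1^{-2},\qquad D_T:=\|\Lambda_{f_1,c_1}-\Lambda_{f_2,c_2}\|_{L^2(\partial\Omega\times(0,T))}\in[0,\infty].
\]
Let $d$ be the diameter of $\Omega$. By Jung's theorem we may assume that $\bar\Omega$ lies in a ball $B=\{|x|<R\}$ with $R<d$.

\begin{definition}\label{observable}
A speed $c$ is observable, with constants $(T_0,A)$, if
\[
\|\nabla z(0)\|_2+\|z_t(0)\|_2\le A\,\|c^{-2}z_{tt}-\Delta z\|_{L^2(\R^3\times(-T_0,T_0))}
\]
for all $z\in C^2([-T_0,T_0];H^2(\R^3))$ which vanish outside $B$.
\end{definition}

Smooth non-trapping speeds are observable. So are many discontinuous ones, such as a star-shaped body with a constant speed greater than $1$. Lipschitz speeds with a small gradient are observable with uniform constants and $T_0<d$. See Lemma \ref{obsLemma}.

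\begin{definition}[cf. \cite{AQ}]
Let $f\in H^2(\R^3)$, so that $u$ is continuous. A point $x$ is stationary if $u(x,t)=0$ for all $t>0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{mainTheorem}
Let $\varphi$ be harmonic in $B$ with $\|\varphi\|_{L^2(B)}\le1$. For any two pairs and all $T\ge2$,
\begin{equation}\label{general}
|C_1^*-C_2^*|+\Big|C_2^*\int_\Omega q\varphi\,dx\Big|\le C_TD_T+Ce^{-\gamma T}\big(\|f_1\|_1+\|f_2\|_1\big).
\end{equation}
If $c_1$ is observable and $T\ge T_0+2$, then
\begin{equation}\label{mainEst}
|C_1^*-C_2^*|+\Big|C_2^*\int_\Omega q\varphi\,dx\Big|\le C_TD_T+Ce^{-\gamma T}\|f_2\|_1\|q\|_1 .
\end{equation}
Here $C,\gamma>0$ depend only on $\Omega$ and $M$, and in \eqref{mainEst} on $T_0$ and $A$. The constant $C_T$ depends also on $T$.

Suppose that $c_1$ is observable and that, for some $\kappa>0$,
\begin{equation}\label{kappa}
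|C_2^*|\ge\kappa\|f_2\|_1>0 .
\end{equation}
Then there are $T_*,C<\infty$, depending only on $\Omega,M,T_0,A,\kappa$, and in (b) on $\omega$, with the following properties.

(a) If $c_1$ and $c_2$ are ordered, then
\begin{equation}\label{lipschitz}
\|c_1-c_2\|_1\le C\,\frac{D_{T_*}}{\|f_2\|_1}.
\end{equation}

(b) Let $\omega\subset\subset\Omega$ be a Lipschitz domain with connected exterior, and let $c_1$ be smooth outside $\bar\omega$. If $q$ is harmonic in $\omega$ and zero outside $\omega$, then $D_{T_*}=0$ implies $c_1=c_2$.

In both cases $D_{T_*}=0$ also implies $f_1=f_2$. Without observability, \eqref{lipschitz} holds with $T_*=\infty$.
\end{theorem}

Letting $T\to\infty$ in \eqref{general} gives \eqref{KMidentity} for all speeds, with no decay or size condition. Every non-zero source $f_2\ge0$ satisfies \eqref{kappa} with $\kappa=M^{-2}$, so a single time $T_*$ serves for all of them. Nothing is assumed about $f_1$, and $c_2$ may be trapping and merely measurable.

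For a fixed pair $(f_1,c_1)$ the condition \eqref{kappa} can be dropped. The next theorem identifies the condition which replaces it for ordered speeds. It also treats every non-zero source for a class of speeds which are not ordered.

\begin{theorem}\label{anySource}
Fix an observable speed $c_1$, a source $f_1\neq0$, and $K>1$.

(a) If $f_1\in H^2$ and $u_1$ has no stationary point in $\bar\Omega$, then there are $T,C<\infty$ such that $\|c_1-c_2\|_1\le CD_T$ whenever $\|f_2\|_1\le K$ and $c_1,c_2$ are ordered. If $c_1$ and $f_1$ are smooth and $u_1$ has a stationary point in $\bar\Omega$, then this estimate fails for all $T,C<\infty$, even with $f_2=f_1$.

(b) Let $\omega\subset\Omega$ be open and non-empty, let $\rho>0$, and put $\omega_\rho=\{x\in\omega:\mathrm{dist}(x,\partial\omega)<\rho\}$. There are $T,C<\infty$ such that $\|c_1-c_2\|_\infty\le CD_T$ whenever $\|f_2\|_1\le K$ and, for one choice of the sign,
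\begin{equation}\label{collar}
\pm q\ge0\ \text{ outside }\omega,\qquad \pm q\ge \|q\|_\infty/K\ \text{ in }\omega_\rho .
\end{equation}
\end{theorem}

It was suggested in \cite{KM} that the higher terms of the low frequency expansion might extend \eqref{KMidentity} beyond harmonic functions. For nearly constant speeds they do so up to a small error, and the time needed is explicit.

\begin{theorem}\label{nearConstant}
Let $T_0,A,\kappa,\delta>0$ and $T>T_0$. There are $\epsilon,C>0$, depending only on these numbers, $\Omega$ and $M$, such that the following holds. Suppose that $c_1$ is observable with constants $(T_0,A)$, that \eqref{kappa} holds, and that $\|c_j-1\|_1\le\epsilon$ for $j=1,2$.

(a) If $T>d$ and the speeds are ordered, then $\|q\|_1\le CD_T/\|f_2\|_1$.

(b) If $T>2d$, then for every Lipschitz function $\varphi$ on $\R^3$ with $|\varphi|+|\nabla\varphi|\le1$,
\begin{equation}\label{allMoments}
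\Big|\int_\Omega q\varphi\,dx\Big|\le C\,\frac{D_T}{\|f_2\|_1}+\delta\|q\|_1 .
\end{equation}
The threshold $d$ in (a) is optimal for every $\Omega$. The threshold $2d$ in (b) is optimal when $\Omega$ is a ball.
\end{theorem}

Part (b) gives uniqueness and Lipschitz stability near $c=1$ in any finite dimensional space of Lipschitz perturbations, while the source ranges over all non-negative functions (Corollary \ref{finiteDim}). This is consistent with the instability in \cite{SU3}, which is a high frequency phenomenon.

Each estimate for the speed yields one for the source, through the following simple result in the spirit of \cite{OU}.

\begin{theorem}\label{sourceTheorem}
If $c_1$ is observable, $T>T_0$ and $f_2\in H^2$, then
\[
\|f_1-f_2\|_2\le C\big(D_T+\|q\|_3\|f_2\|_{H^2}\big),\qquad C=C(\Omega,M,T_0,A,T).
\]
If $c_1=c_2$, this holds without the last term for every source $f_2$.
\end{theorem}

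\section{Stability of the wave speed}
This section contains the proofs of Theorems \ref{mainTheorem} and \ref{anySource}. We begin with two sufficient conditions for observability. The first holds for smooth non-trapping speeds \cite{V}. The second is the classical multiplier condition; see \cite{DE} for continuous coefficients.

\begin{lemma}\label{obsLemma}
(a) Suppose that every finite energy wave with Cauchy data supported in $\bar B$ has at most half of its energy in $B$ at time $T_0$. Then $c$ is observable.

(b) Suppose that $c\ge c_->0$, that $0<\alpha\le1$, and that $r\mapsto r^{1-\alpha}/c(r\theta)$ is non-decreasing for all $\theta\in S^2$. Then $c$ is observable for any $T_0>R/(\alpha c_-)$, with $A$ depending only on $R,M,\alpha,c_-,T_0$.
\end{lemma}
{\bf Proof.} Let $z$ be as in Definition \ref{observable}. Put $n=c^{-2}$, $Pz=nz_{tt}-\Delta z$,
\[
H(t)=\int(|\nabla z|^2+nz_t^2)\,dx,\qquad J=\int_{-T_0}^{T_0}\|Pz\|_2\,dt .
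\]

(a) Let $z^0$ solve $Pz^0=0$ with the Cauchy data of $z$ at $t=0$. The energy of $z-z^0$ at time $T_0$ is at most $M^2J^2$. It is at least $H(0)/2$, because $z=0$ outside $B$.

(b) Let $Xz=x\cdot\nabla z+\frac{1+\alpha}2z$ and $I(t)=\int nz_tXz\,dx$. Expanding the square gives $\|Xz\|_2\le R\|\nabla z\|_2$, so $|I|\le RH/(2c_-)$. In polar coordinates, the monotonicity of $r^{2-2\alpha}n$ gives
\[
\int n\,x\cdot\nabla (z_t^2)\,dx\le-(1+2\alpha)\int nz_t^2\,dx .
\]
Also $\int\Delta z\,Xz\,dx=-\frac\alpha2\|\nabla z\|_2^2$. Hence $I'\le-\frac\alpha2H+R\|Pz\|_2H^{1/2}$. We integrate over $(-T_0,T_0)$ and use $|H(t)^{1/2}-H(0)^{1/2}|\le MJ$. The result is
\[
(\alpha T_0-R/c_-)H(0)\le C\big(H(0)^{1/2}J+J^2\big),
\]
and so $H(0)\le CJ^2$. \hfill$\Box$\\

Write $n_j=c_j^{-2}$ and $P_j=n_j\partial_t^2-\Delta$. The operator $L_j=-c_j^2\Delta$ is self-adjoint in $L^2(n_jdx)$ with domain $H^2(\R^3)$. The wave $u_j(t)=\cos(t\sqrt{L_j})f_j$ is defined for all $t\in\R$, is even in $t$, and propagates with speed at most $M$. Its convolution in $t$ with any test function lies in $C^\infty(\R;H^2)$, and this defines $\Lambda_{f_j,c_j}$ as a distribution.

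Fix an even function $0\le\beta\in C_c^\infty(-\eta,\eta)$ with integral one, where $\eta\le1$. In this section we take $\eta=1$; the lemmas hold for any $\eta$, with constants depending on $\beta$. Put
\[
U_j=\beta*_tu_j,\qquad F_j=U_j(0),\qquad W=U_1-U_2 .
\]
The operator $(1+L_j)^{-1}$ maps $L^2$ into $H^2\subset L^\infty$, and by duality $L^1$ into $L^2$, with norms depending only on $M$. The Fourier transform of $\beta$ decays rapidly, so the spectral theorem gives
\begin{equation}\label{smoothing}
\sup_t\|\partial_t^mU_j(t)\|_{H^2(\R^3)}\le C_m\|f_j\|_1,\qquad m\ge0 .
\end{equation}
The function $F_j$ is supported in $B_1=\{|x|<R+M\}$. Since $\int n_ju_j(t)\,dx$ is even in $t$ and has zero second derivative, $\int n_jF_j\,dx=C_j^*$. Subtracting the two wave equations gives
\begin{equation}\label{Weq}
P_1W=q\,\partial_t^2U_2,\qquad W_t(0)=0 .
\end{equation}

In $\Omega^e$ the difference $u_1-u_2$ solves the free wave equation with zero Cauchy data. For such solutions in a smooth domain, the map from the Dirichlet data in $L^2$ to the solution in $C([0,T];L^2)$ is bounded \cite{LLT}. Therefore
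\begin{equation}\label{exterior}
\sup_{|t|\le T}\|(u_1-u_2)(t)\|_{L^2(\Omega^e)}\le C_TD_T,\qquad
\sup_{|t|\le T-\eta}\|\partial_t^mW(t)\|_{L^2(\Omega^e)}\le C_{T,m}D_T .
\end{equation}
Finally, fix $\chi\in C_c^\infty(B)$ equal to one near $\bar\Omega$, and define
\[
b:=\|W(0)\|_2+\|W_{tt}(0)\|_2+\|f_2\|_1\|q\|_1 .
\]
The next lemma is the only place in the estimates for the speed where observability is used. It removes the unknown difference of the sources.

\begin{lemma}\label{timeLemma}
We have $\|W(t)\|_2+\|W_{tt}(t)\|_2\le C(1+t^2)b$ and $b\le C(\|f_1\|_1+\|f_2\|_1)$. If $c_1$ is observable and $T\ge T_0+\eta$, then
\begin{equation}\label{bBound}
b\le C\big(D_T+\|f_2\|_1\|q\|_1\big),
\end{equation}
with $C$ independent of $T$.
\end{lemma}
{\bf Proof.} The first bound on $b$ follows from \eqref{smoothing}. Let $N(t)$ be the Newtonian potential of $q\,\partial_t^2U_2(t)$, so that $-\Delta N=q\,\partial_t^2U_2$. The kernel is locally square integrable, and it is smooth off the diagonal. By \eqref{smoothing},
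\[
\|\chi\,\partial_t^mN(t)\|_2+\|[\Delta,\chi]\partial_t^mN(t)\|_2\le C_m\|f_2\|_1\|q\|_1 .
\]
From \eqref{Weq} we get
\[
P_1(W-\chi N)=-\chi n_1N_{tt}+[\Delta,\chi]N .
\]
Since $W-\chi N$ is even in $t$, Duhamel's formula gives $\|W(t)\|_2\le C(1+t^2)b$.

Next, $z=\chi(W-N)$ vanishes outside $B$ and satisfies
\[
P_1z=-\chi n_1N_{tt}+[\Delta,\chi]N-[\Delta,\chi]W .
\]
In $\Omega^e$ we have $\Delta W=W_{tt}$. Interior elliptic estimates and \eqref{exterior} then give $\|[\Delta,\chi]W(t)\|_2\le CD_{T_0+\eta}$ for $|t|\le T_0$. By observability and Poincar\'e's inequality, $\|z(0)\|_2$ is bounded by the right side of \eqref{bBound}. So is $\|W(0)\|_2$, because \eqref{exterior} controls $(1-\chi)W(0)$.

Both arguments apply to $W_{tt}$, with $N_{tt}$ in place of $N$. \hfill$\Box$\\

We denote the Laplace transform by $\hat y(p)=\int_0^\infty e^{-pt}y(t)\,dt$, $\mathrm{Re}\,p>0$. The following lemma is a form of the expansion in \cite{LU}; see also \cite{KL,KU}.

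\begin{lemma}\label{frequencyLemma}
There is $p_0=p_0(\Omega,M)>0$ such that $\hat u_j$ and $\hat U_j$ extend to meromorphic functions from $\C$ to $L^2(B_1)$, with no poles in $\{|p|\le p_0\}$ or on the imaginary axis. The functions
\[
e_j(p)=\hat u_j(p)+\hat u_j(-p),\qquad E_j(p)=\hat U_j(p)+\hat U_j(-p)
\]
solve $\Delta E=p^2n_jE$ in $B_1$. For $|p|\le p_0$ each of them equals
\begin{equation}\label{expansion}
-\frac{C_j^*}{2\pi}\,p^2+O\big(|p|^4\|f_j\|_1\big)\quad\text{in }H^2(B),
\end{equation}
and
\begin{equation}\label{WhatBound}
\|\hat W(p)\|_{L^2(B_1)}\le Cb,\qquad \|\hat W(p)\|_{H^2(B)}\le C\big(b+\|f_2\|_1\|q\|_2\big).
\end{equation}
\end{lemma}
{\bf Proof.} Let $\Phi_p:L^1(B_1)\to L^2(B_1)$ be the operator with kernel $e^{-p|x-y|}/(4\pi|x-y|)$. It is entire in $p$ and compact on $L^2(B_1)$. Put
\[
R_j(p)=\big(I+p^2\Phi_p(n_j-1)\big)^{-1}\Phi_p .
\]
By a Neumann series, $R_j(p):L^1\to L^2$ is holomorphic and uniformly bounded near a disc $|p|\le p_0$. By the analytic Fredholm theorem it is meromorphic in $\C$. It has no imaginary poles, because the Lippmann--Schwinger equation with a real bounded coefficient is uniquely solvable at every real frequency \cite[Chapter 6]{Ki}.

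For $\mathrm{Re}\,p>0$ we have $(-\Delta+p^2n_j)\hat U_j=pn_jF_j$, and so $\hat U_j=pR_j(p)(n_jF_j)$. Likewise $\hat u_j=pR_j(p)(n_jf_j)$. These formulas give the extensions. The right sides of the differential equations are odd in $p$, so they cancel in the equations for $e_j$ and $E_j$. Expanding the kernel,
\[
\hat U_j=p\,\Phi_0(n_jF_j)-\frac{C_j^*}{4\pi}\,p^2+O\big(|p|^3\|f_j\|_1\big)\quad\text{in }L^2(B_1),
\]
and similarly for $\hat u_j$. Taking even parts and using interior elliptic estimates gives \eqref{expansion}. The same estimates and \eqref{smoothing} give $\|\hat U_2(p)\|_{L^\infty(B)}\le C\|f_2\|_1$ for $|p|\le p_0$. Finally,
\[
(-\Delta+p^2n_1)\hat W=G:=pn_1W(0)-pqF_2+p^2q\hat U_2,\qquad \hat W=R_1(p)G .
\]
Since $\|G\|_1\le Cb$ and $\|G\|_2\le C(b+\|f_2\|_1\|q\|_2)$, we obtain \eqref{WhatBound}. \hfill$\Box$\\

We pass from a finite time interval to zero frequency by analytic continuation. This device was used in \cite{CJLTZ} to estimate the moments of $c^{-2}f$.

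\begin{lemma}\label{twoConstants}
Let $X$ be a Hilbert space, and let $y:[0,\infty)\to X$ be continuous with $\|y(t)\|\le a(1+t^2)$. Suppose that $\hat y$ extends holomorphically to $|p|\le p_0$, with $\|\hat y\|\le a$ there. Then for $S>0$ and $|p|\le p_0/2$,
\[
\|\hat y(p)\|\le Ce^{-\gamma S}a+C_S\max_{0\le t\le S}\|y(t)\|,
\]
where $C,\gamma>0$ depend only on $p_0$.
\end{lemma}
{\bf Proof.} Let $m=\max_{[0,S]}\|y\|$ and $h(p)=\hat y(p)-\int_0^Se^{-pt}y(t)\,dt$. In the disc, $\|h\|\le a+Se^{p_0S}m$. On the arc of its boundary where $\mathrm{Re}\,p\ge p_0/2$ we have $h=\int_S^\infty e^{-pt}y\,dt$, and so $\|h\|\le Cae^{-p_0S/4}$. This arc has harmonic measure at least an absolute constant $\lambda>0$ at all points with $|p|\le p_0/2$. As $\log\|h\|$ is subharmonic, $\|h(p)\|\le Ce^{-\lambda p_0S/4}(a+Se^{p_0S}m)$ at these points. \hfill$\Box$\\ \\
{\bf Proof of Theorem \ref{mainTheorem}.} Let
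\[
Z(p)=E_1(p)-E_2(p)=\hat W(p)+\hat W(-p)=p^2Z_2+p^4Z_4+\cdots .
\]
We apply Lemma \ref{twoConstants} to $W$, with $X=L^2(B\setminus\Omega)$ and $S=T-1$. By \eqref{exterior} and Lemmas \ref{timeLemma} and \ref{frequencyLemma},
\begin{equation}\label{Zsmall}
\|Z(p)\|_{L^2(B\setminus\Omega)}\le\mathcal E:=Ce^{-\gamma T}b+C_TD_T,\qquad |p|\le p_0/2 .
\end{equation}
By Cauchy's estimates, $Z_2$ and $Z_4$ are $O(\mathcal E)$ in $L^2(B\setminus\Omega)$. On the other hand, \eqref{expansion} and the equations $\Delta E_j=p^2n_jE_j$ give
\begin{equation}\label{Z4}
2\pi Z_2=C_2^*-C_1^*,\qquad 2\pi\Delta Z_4=C_2^*\,q+(C_2^*-C_1^*)\,n_1\quad\text{in }B .
\end{equation}
Since $\varphi$ is harmonic,
\[
\int\chi\varphi\,\Delta Z_4\,dx=\int Z_4\,[\Delta,\chi]\varphi\,dx=O(\mathcal E).
\]
So the left side of \eqref{general} is at most $C\mathcal E$. The two bounds on $b$ in Lemma \ref{timeLemma} now give \eqref{general} and \eqref{mainEst}.

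For (a), take $\varphi$ constant in \eqref{mainEst}. As $q$ has one sign,
\[
\kappa\|f_2\|_1\|q\|_1\le C_TD_T+Ce^{-\gamma T}\|f_2\|_1\|q\|_1 .
\]
Choose $T_*\ge T_0+2$ with $Ce^{-\gamma T_*}\le\kappa/2$, and note that $|c_1-c_2|\le M^3|q|$.

For (b), suppose that $D_T=0$ with $T\ge T_0+2$. Then $b\le C\|f_2\|_1\|q\|_2$, and $W=0$ in $\Omega^e$ for $|t|\le T-1$. Outside $\bar\omega$ we have $P_1W=0$, with a smooth coefficient that is independent of $t$. For such equations, Tataru's theorem \cite{T} says that a solution which vanishes near a point for $|t|<s$ vanishes near a second point for $|t|<s-s'$, if the two points are joined by a path of travel time $s'$. Every point outside $\bar\omega$ can be joined to $\Omega^e$ by a path in $\R^3\setminus\bar\omega$ of length at most some $\ell=\ell(\omega,\Omega)$. Hence $W=0$ outside $\bar\omega$ for $|t|\le S:=T-1-M\ell$.

By \eqref{Weq} and Lemma \ref{timeLemma}, $\|W(t)\|_{H^2}\le C(1+t^2)\|f_2\|_1\|q\|_2$. Together with \eqref{WhatBound}, this allows us to use Lemma \ref{twoConstants} with $X=H^2(B\setminus\bar\omega)$. We get
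\[
|C_1^*-C_2^*|+\|Z_4\|_{H^2(B\setminus\bar\omega)}\le Ce^{-\gamma S}\|f_2\|_1\|q\|_2 .
\]
As $\omega$ is Lipschitz, the restriction of $Z_4$ to $B\setminus\bar\omega$ has an extension $\tilde Z\in H^2(B)$ obeying the same bound, and $Z_4-\tilde Z\in H_0^2(\omega)$. Because $q$ is harmonic in $\omega$, we have $\int_\omega q\,\Delta(Z_4-\tilde Z)\,dx=0$. Multiplying the second identity in \eqref{Z4} by $q$ therefore gives
\[
\kappa\|f_2\|_1\|q\|_2^2\le Ce^{-\gamma S}\|f_2\|_1\|q\|_2^2 .
\]
Thus $q=0$ if $T$ is large. In both (a) and (b), $f_1=f_2$ follows from Theorem \ref{sourceTheorem}.

It remains to prove \eqref{lipschitz} for $T_*=\infty$ without observability. Let $p=ik$ with $k>0$ small, and let $v$ solve $v+p^2\Phi_0(n_1v)=1$ in $C(\bar B_1)$. Then $\Delta v=p^2n_1v$ and $v=1+O(k^2)$. For $z=e_1(p)-e_2(p)$ we have
\[
(-\Delta+p^2n_1)(\chi z)=p^2qe_2-[\Delta,\chi]z .
\]
Multiply by $v$ and integrate. The left side gives zero, so \eqref{expansion} and \eqref{kappa} yield
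\[
k^4\Big(\frac\kappa{2\pi}-Ck^2\Big)\|f_2\|_1\|q\|_1\le C\|[\Delta,\chi]z\|_2 .
\]
Fix a small $k_0$ for which the bracket is positive, and let $k_0/2\le k\le k_0$. We have $z=2\,\mathrm{Re}\,(\hat u_1-\hat u_2)(-ik)$. By the integral equation, $(\hat u_1-\hat u_2)(-ik)$ extends to an outgoing solution of the Helmholtz equation in $\Omega^e$. The exterior Dirichlet problem is well posed, so
\[
\|f_2\|_1\|q\|_1\le C\|(\hat u_1-\hat u_2)(-ik)\|_{L^2(\partial\Omega)}
\]
uniformly for these $k$. We square, integrate in $k$, and apply Plancherel's theorem. \hfill$\Box$\\

For Theorem \ref{anySource} we use a version with errors of the usual energy identities for the interior transmission problem.

\begin{lemma}\label{energyLemma}
Let $p>0$. Let $v_j$ be real solutions of $\Delta v_j=p^2n_jv_j$ in $B$, with $\|v_j\|_{L^2(B)}\le K'$ and $\|v_1-v_2\|_{L^2(B\setminus\Omega)}\le\varepsilon$. Then, with $C=C(\Omega,p,K')$,
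\[
M^{-2}\|v_1-v_2\|_{L^2(\Omega)}^2+\int qv_2^2\,dx\le C\varepsilon,\qquad -\int qv_1^2\,dx\le C\varepsilon .
\]
\end{lemma}
{\bf Proof.} Put $y=\chi(v_1-v_2)$ and $r=[\Delta,\chi](v_1-v_2)$. Interior estimates in $B\setminus\bar\Omega$ give $\|r\|_2\le C\varepsilon$. We have
\[
(-\Delta+p^2n_1)y=p^2qv_2-r,\qquad(-\Delta+p^2n_2)y=p^2qv_1-r .
\]
Testing the first equation with $v_1$ gives $\int qv_1v_2\,dx=O(\varepsilon)$. Testing both equations with $y$ then gives
\begin{eqnarray*}
\int(|\nabla y|^2+p^2n_1y^2)\,dx+p^2\int qv_2^2\,dx&=&O(\varepsilon),\\
\int(|\nabla y|^2+p^2n_2y^2)\,dx-p^2\int qv_1^2\,dx&=&O(\varepsilon),
\end{eqnarray*}
and the lemma follows. \hfill$\Box$\\ \\
{\bf Proof of Theorem \ref{anySource}.} Constants may now depend on $f_1$, $c_1$ and $K$. By \eqref{bBound}, the error in \eqref{Zsmall} satisfies
\[
\mathcal E\le Ce^{-\gamma T}\|q\|_1+C_TD_T .
\]
So it is enough to prove $\|q\|_1\le C\mathcal E$ in (a) and $\|q\|_\infty\le C\mathcal E$ in (b), with $C$ independent of $T$, and then to take $T$ large.

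The function $t\mapsto u_1(t)|_B$ is even and bounded in $L^2(B)$, and it is bounded in $H^2(B)$ if $f_1\in H^2$. By Lemma \ref{frequencyLemma}, its Fourier transform is the real analytic function $k\mapsto e_1(ik)$. Moreover $E_1(ik)$ is the product of $e_1(ik)$ and the Fourier transform of $\beta$, which equals $1$ at $k=0$. Hence $E_1$ is not identically zero in $B$. If $f_1\in H^2$ and $x\in\bar\Omega$, it follows in the same way that $E_1(p)(x)$ can vanish for all small $p$ only if $x$ is stationary.

(a) Suppose that there is no stationary point. By analyticity in $p$ and compactness of $\bar\Omega$, there are $p_1,\dots,p_m\in(0,p_0/2)$ such that $\sum_iE_1(p_i)^2$ has a positive lower bound on $\bar\Omega$. Apply Lemma \ref{energyLemma} with $v_j=E_j(p_i)$ and $\varepsilon=\mathcal E$. If $q\le0$, its second inequality gives $\int|q|v_1^2\le C\mathcal E$. If $q\ge0$, its first inequality gives the same bound, since $v_1^2\le2v_2^2+2(v_1-v_2)^2$. Summing over $i$ gives $\|q\|_1\le C\mathcal E$.

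Now let $c_1$ and $f_1$ be smooth, and let $x_0\in\bar\Omega$ be stationary. Take $f_2=f_1$. Let $c_2$ differ from $c_1$ by a small fixed non-zero constant on $\Omega\cap\{|x-x_0|<r\}$ and agree with $c_1$ elsewhere. Then $\|c_1-c_2\|_1\ge r^3/C$. The function $w=u_1-u_2$ has zero Cauchy data, and $P_2w=g:=q\,\partial_t^2u_1$. All time derivatives of $u_1$ vanish at $x_0$, so $\|g\|_{6/5}+\|g_t\|_{6/5}\le C_Tr^{7/2}$ on $[0,T]$. The energy identity gives
\[
\frac12\|\nabla w(t)\|_2^2\le\int g(t)w(t)\,dx-\int_0^t\!\!\int g_tw\,dx\,ds .
\]
By Sobolev's inequality, $\|\nabla w(t)\|_2\le C_Tr^{7/2}$ on $[0,T]$. Hence $D_T\le C_Tr^{7/2}=o(r^3)$ as $r\to0$.

(b) We use a large imaginary frequency, as in Sylvester's work \cite{Sy} on transmission eigenvalues. Let $v$ be a real solution of $\Delta v=p^2n_jv$ in $B$, with $p^2\ge2KM^2\rho^{-2}$. Test the equation with $\zeta^2v$, where $\zeta=\min\{1,\mathrm{dist}(x,\R^3\setminus\omega)/\rho\}$. This gives $p^2\int n_j\zeta^2v^2\le\int|\nabla\zeta|^2v^2$, and so $\int_{\omega\setminus\omega_\rho}v^2\le\frac1{2K}\int_{\omega_\rho}v^2$. By \eqref{collar},
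\begin{equation}\label{coercive}
\pm\int qv^2\,dx\ge\frac{\|q\|_\infty}{4K}\int_\omega v^2\,dx .
\end{equation}
Fix such a number $p=p_*>0$ which is neither a pole nor a zero of $E_1$. By unique continuation, $E_1(p_*)$ is not identically zero in $\omega$.

We have no control of the poles of $E_2$, so we replace $E_2$ by $E_1-Y$, where
\[
Y(p)=p^2(-\Delta+p^2n_2)^{-1}\big(qE_1(p)\big)\in L^2(\R^3),\qquad \mathrm{Re}\,p>0 .
\]
The function $E_1-Y$ solves $\Delta v=p^2n_2v$ in $B$. Away from the poles of $E_1$, the function $Y$ is holomorphic and $\|Y\|_2\le C\|q\|_\infty$ locally uniformly in $p$, with $C$ independent of $c_2$. For $|p-p_0/3|\le p_0/12$ we have
\[
Y=\chi Z+(-\Delta+p^2n_2)^{-1}[\Delta,\chi]Z ,
\]
so $\|Y\|_{L^2(\Omega^e)}\le C\mathcal E$ there, by \eqref{Zsmall}. We apply the three circles theorem along a chain of discs which leads to $p_*$ and avoids the poles. For some fixed $\lambda\in(0,1)$ this gives
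\[
\|Y(p_*)\|_{L^2(\Omega^e)}\le\varepsilon:=C\mathcal E^\lambda\|q\|_\infty^{1-\lambda}.
\]
Now use Lemma \ref{energyLemma} with $v_1=E_1(p_*)$ and $v_2=v_1-Y(p_*)$. For the lower sign, combine its second inequality with \eqref{coercive} for $v_1$. For the upper sign, combine its first inequality with \eqref{coercive} for $v_2$. In either case $\|q\|_\infty\int_\omega v_1^2\le C\varepsilon$, and hence $\|q\|_\infty\le C\mathcal E$. \hfill$\Box$

\section{Nearly constant wave speeds}
Here we prove Theorem \ref{nearConstant}. The main step is the following lemma, which expresses injectivity of the joint problem linearized at $c=1$.

\begin{lemma}\label{linearLemma}
Let $U$ be the wave with speed $1$ and Cauchy data $(F,0)$, where $F\in C_c^\infty(\R^3)$ and $\int F\,dx\neq0$. Then $U$ has no stationary point. Moreover, if $\mu$ is a finite measure with compact support and
\begin{equation}\label{orthogonal}
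\int_\R\int U_{tt}(x,t)\,e^{ik(t+e\cdot x)}\,d\mu(x)\,dt=0\quad\text{for all }k>0,\ e\in S^2,
\end{equation}
then $\mu=0$.
\end{lemma}
{\bf Proof.} By Huygens' principle, $U(x,\cdot)$ has compact support. With $\tilde F(\xi)=\int e^{-i\xi\cdot x}F\,dx$, the Fourier representation of $U$ gives
\[
\int_\R U(x,t)e^{ikt}\,dt=\frac{k^2}{8\pi^2}\int_{S^2}\tilde F(k\theta)e^{ik\theta\cdot x}\,d\theta,\qquad k>0 .
\]
As $\tilde F(0)\neq0$, this is non-zero for small $k$, which proves the first claim.

Let $\tilde\mu(\xi)=\int e^{i\xi\cdot x}d\mu$, an entire function. Then \eqref{orthogonal} reads
\[
\int_{S^2}\tilde F(k\theta)\,\tilde\mu\big(k(e+\theta)\big)\,d\theta=0 .
\]
Suppose that $\mu\neq0$. Let $Q$ be the first non-zero homogeneous term in the Taylor series of $\tilde\mu$, and let $m$ be its degree. Dividing by $k^m$ and letting $k\to0$, we find $\int_{S^2}Q(e+\theta)\,d\theta=0$. Substitute $e+\theta=2(e\cdot\sigma)\sigma$, where $\sigma\in S^2$ and $e\cdot\sigma>0$. This doubles the polar angle, so $d\theta=4(e\cdot\sigma)\,d\sigma$. Thus
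\[
\int_{S^2}(e\cdot\sigma)_+^{m+1}Q(\sigma)\,d\sigma=0\quad\text{for all }e\in S^2 .
\]
On $S^2$, the polynomial $Q$ is a sum of spherical harmonics of degrees $l\le m$. By the Funk--Hecke formula, the last integral multiplies the component of degree $l$ by $2\pi\int_0^1s^{m+1}\mathcal P_l(s)\,ds$, where $\mathcal P_l$ is the Legendre polynomial. By Rodrigues' formula and $l$ integrations by parts,
\[
\int_0^1s^{m+1}\mathcal P_l(s)\,ds=2^{-l}\binom{m+1}{l}\int_0^1s^{m+1-l}(1-s^2)^l\,ds>0 .
\]
So $Q=0$, a contradiction. \hfill$\Box$\\

The next proposition shows that uniqueness, and the identity \eqref{KMidentity} itself, can fail for any time less than twice the diameter.

\begin{proposition}\label{counterexample}
Let $\Omega=\{|x|<a\}$, $T<4a$ and $c_1\equiv1$. There is a smooth non-zero source $f_1\ge0$, and for each small $\tau\neq0$ there is a pair $(f_2,c_2)$, such that $D_T=0$ and
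\[
\|q\|_\infty\le C|\tau|,\qquad\Big|\int_\Omega q\,dx\Big|\ge|\tau|/C,\qquad \|f_2-f_1\|_\infty\to0\ \text{ as }\tau\to0 .
\]
\end{proposition}
{\bf Proof.} We use layers of equal travel time, as in the Goupillaud model. Let $N$ be a large integer, $h=a/(N+1)$ and $\rho=(N-3)h$. Take $m=(m_1,\dots,m_N)$ near $(1,\dots,1)$ with $\sum m_j=N$. Divide $0<r<Nh$, where $r=|x|$, into consecutive layers of thickness $m_jh$. Let $c_2=m_j$ on the $j$-th layer and $c_2=1$ for $r>Nh$.

Let $s(r,k)$ be the $C^1$ solution of $s''+k^2c_2^{-2}s=0$ which equals $\sin kr$ for $r\ge Nh$, and put $g(k)=s(0,k)$. Crossing the $j$-th layer inwards multiplies the vector $(s,s'/k)$ by
\[
\begin{pmatrix}\cos kh&-m_j\sin kh\\ m_j^{-1}\sin kh&\cos kh\end{pmatrix}.
\]
Hence $s$ and $s'/k$ are bounded for real $k$. Also $g$ is odd in $k$ and is a homogeneous polynomial of degree $2N$ in $(\cos kh,\sin kh)$. So it is a linear combination of $\sin2jkh$, $1\le j\le N$, with coefficients smooth in $m$. Integrating the derivative of the Wronskian of $s$ and $\sin kr$ gives
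\begin{equation}\label{gFormula}
g(k)=-k\int_0^{Nh}q(r)s(r,k)\sin kr\,dr=-\frac{k^3}{4\pi}\int_\Omega q\,dx+O(k^5).
\end{equation}
In particular, $g$ lies in the space of those combinations for which $g'(0)=0$. This space has dimension $N-1$.

By \eqref{gFormula}, the differential of $m\mapsto g$ at $(1,\dots,1)$ is
\[
\dot g(k)=-k\int\dot q\sin^2kr\,dr=\frac k2\int\dot q\cos2kr\,dr ,
\]
where $\dot q=-2\dot m_j$ on $((j-1)h,jh)$ and we used $\sum\dot m_j=0$. It is injective, and so it is an isomorphism. By the inverse function theorem, for small $\tau$ there is $m=(1,\dots,1)+O(\tau)$ with
\[
g(k)=\tau(1+2\cos2k\rho)\sin^3(2kh).
\]
Then $\|q\|_\infty\le C|\tau|$, and $\int q\,dx=-96\pi h^3\tau$ by \eqref{gFormula}.

Take an even non-zero function $0\le\psi\in C_c^\infty(-h,h)$, with Fourier transform $\tilde\psi$. Put
\[
y(r,t)=\frac1\pi\int_\R\tilde\psi(k)\sin(k\rho)\,s(r,k)\cos(kt)\,dk .
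\]
Then $c_2^{-2}y_{tt}=y_{rr}$ and $y_t(r,0)=0$. With $\sin kr$ in place of $s$, the same integral equals $ru_1$, where $u_1$ is the free wave with source $f_1=\psi(r-\rho)/r$. So $y=ru_1$ for $r\ge Nh$. Since $\sin(k\rho)(1+2\cos2k\rho)=\sin3k\rho$,
\[
y(0,t)=\frac\tau\pi\int_\R\tilde\psi(k)\sin^3(2kh)\sin(3k\rho)\cos(kt)\,dk=0\quad\text{for }|t|\le3\rho-7h .
\]
Let $f_2=y(r,0)/r$. It is supported in $\{r\le Nh\}$. By dominated convergence applied to $y_r(r,0)$, it tends uniformly to $f_1$ as $\tau\to0$.

The function $y-ru_2$ solves the one dimensional wave equation with speed $c_2$ on $r>0$. It has zero Cauchy data and boundary value $y(0,t)$. The travel time from $r=0$ to $r=a$ equals $a$. Therefore $ru_2=y=ru_1$ at $r=a$ for $t\le a+3\rho-7h$. This time tends to $4a$ as $N\to\infty$, so it exceeds $T$ for large $N$. \hfill$\Box$\\ \\
{\bf Proof of Theorem \ref{nearConstant}.} Put $S=T-\eta$ and $t_1=d+M\eta$. Choose $\eta$ so small that $S>T_0$, and that $S>t_1$ in case (a) and $S>t_1+d$ in case (b).

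Suppose that the assertion fails with $\epsilon=1/\nu$ and $C=\nu$ for every $\nu\in\mathbb N$. We obtain sequences of pairs, whose index we omit. After multiplying both sources by a constant, they satisfy
\[
\|f_2\|_1=1,\qquad\|c_j-1\|_1\to0,\qquad \nu D_T<\|q\|_1 .
\]
We pass to a subsequence along which the following three limits exist.

First, $q/\|q\|_1$ converges weakly to a measure $\mu$ on $\bar\Omega$. In case (a), $\mu$ or $-\mu$ is a probability measure. In case (b) the test functions converge uniformly on $\bar\Omega$ to some $\varphi$ with $|\int\varphi\,d\mu|\ge\delta$. So $\mu\neq0$ in both cases.

Second, by \eqref{smoothing}, $U_2$ converges locally uniformly, with all its time derivatives, to a function $U$. This function is even in $t$ and solves $U_{tt}=\Delta U$, and it is smooth by elliptic regularity. Its initial value $F$ is supported within distance $M\eta$ of $\bar\Omega$, and $|\int F\,dx|\ge\kappa$. By Huygens' principle, $U=0$ on $\bar\Omega$ for $|t|\ge t_1$.

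Third, by Lemma \ref{timeLemma}, $W/\|q\|_1$ converges weakly in $L^2(\R^3\times(-S,S))$ to some $V$. By \eqref{Weq}, \eqref{exterior} and $\|n_1-1\|_2\to0$,
\begin{equation}\label{limitEq}
V_{tt}-\Delta V=U_{tt}\,\mu\ \text{ in }\R^3\times(-S,S),\qquad V=0\ \text{ in }\Omega^e\times(-S,S).
\end{equation}

In case (a), test \eqref{limitEq} with $\zeta(t)U$, where $\zeta\in C_c^\infty(-S,S)$ equals one on $[-t_1,t_1]$. As $(\partial_t^2-\Delta)(\zeta U)=0$ on $\bar\Omega\times\R$, we get $\int\!\!\int U_t^2\,d\mu\,dt=0$. So every point of the support of $\mu$ is stationary for $U$. This contradicts Lemma \ref{linearLemma}.

In case (b), choose $t_2$ with $t_1<t_2<S-d$. For $t_1<t<S$ the function $V$ is a free wave, and its Cauchy data at time $t_2$ are supported in $\bar\Omega$. By Huygens' principle it vanishes on $\bar\Omega$ for $t>t_2+d$, and hence everywhere at these times. The same holds for negative times, so $V$ has compact support in $\R^3\times(-S,S)$. Testing \eqref{limitEq} with the plane waves $e^{ik(t+e\cdot x)}$ gives \eqref{orthogonal}. By Lemma \ref{linearLemma}, $\mu=0$, again a contradiction.

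We turn to optimality. Recall that $c_1\equiv1$ is observable with $T_0<d$. If $T<d$, choose two small balls in $\Omega$ at distance greater than $T$ from each other. Let $f_1=f_2\ge0$ be supported in the first, and let $c_2-1\ge0$ be small and supported in the second. Then $D_T=0$, so (a) fails. If $\Omega$ is a ball and $T<2d$, the pairs of Proposition \ref{counterexample} satisfy \eqref{kappa} with $\kappa=1/2$ for small $\tau$. They violate \eqref{allMoments} for $\varphi=1$ and a fixed small $\delta$. \hfill$\Box$

\section{Stability of the source}
We finish by estimating the source.\\ \\
{\bf Proof of Theorem \ref{sourceTheorem}.} Let $\eta<(T-T_0)/2$ and $V(t)=\int_0^tW(s)\,ds$. The constants below do not depend on $\beta$. Integrating \eqref{Weq} in time gives $P_1V=q\,\partial_tU_2$. By Sobolev's inequality and the spectral theorem,
\[
\|q\,\partial_tU_2\|_2\le C\|q\|_3\|\nabla\partial_tU_2\|_2\le C\|q\|_3\|f_2\|_{H^2}.
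\]
This term is absent if $q=0$.

By the first bound in \eqref{exterior}, the norms of $V$ and $V_t$ in $L^2(\Omega^e)$ are at most $CD_T$ for $|t|\le(T+T_0)/2$. Take a smooth cutoff $\zeta$, supported in $\Omega^e\times\{|t|<(T+T_0)/2\}$ and equal to one on supp$(\nabla\chi)\times[-T_0,T_0]$. Testing $V_{tt}=\Delta V$ with $\zeta^2V$ gives $\|\zeta\nabla V\|_{L^2(\R^4)}\le CD_T$. Therefore
\[
P_1(\chi V)=q\,\partial_tU_2-[\Delta,\chi]V
\]
has norm at most $C(D_T+\|q\|_3\|f_2\|_{H^2})$ in $L^2(\R^3\times(-T_0,T_0))$. By observability, the same bound holds for the $L^2$ norm of $\chi V_t(0)=\chi W(0)$. As $\eta\to0$, this function tends to $f_1-f_2$ in $L^2$. \hfill$\Box$

\begin{corollary}\label{finiteDim}
Let $\mathcal V$ be a finite dimensional space of Lipschitz functions on $\R^3$ which vanish outside $\Omega$, and let $T>2d$. There are $\epsilon,C>0$ with the following property. If $c_j^{-2}-1\in\mathcal V$ and $\|c_j-1\|_\infty\le\epsilon$ for $j=1,2$, and $f_2\ge0$ is non-zero, then $D_T=0$ implies $(f_1,c_1)=(f_2,c_2)$. Moreover
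\[
\|c_1-c_2\|_\infty\le C\,\frac{D_T}{\|f_2\|_1},\qquad
\|f_1-f_2\|_2\le C\,\frac{\|f_2\|_{H^2}}{\|f_2\|_1}\,D_T ,
\]
where the second estimate requires $f_2\in H^2$.
\end{corollary}
{\bf Proof.} All norms on $\mathcal V$ are equivalent. So for small $\epsilon$ the gradient of $c_1$ is small, and by Lemma \ref{obsLemma}(b) $c_1$ is observable with fixed constants and $T_0<d$. The supremum over $\varphi$ of the left side of \eqref{allMoments} is a norm on $\mathcal V$. It is therefore at least $2\delta\|q\|_1$ for some $\delta=\delta(\mathcal V)>0$. Theorem \ref{nearConstant}(b) with this $\delta$ gives the estimate for the speed, and Theorem \ref{sourceTheorem} gives the statements about the source. \hfill$\Box$

\begin{remark}
Two restrictions remain that we were not able to remove. Without observability, \eqref{general} shows only that ordered speeds with equal data on $(0,T)$ and with \eqref{kappa} are exponentially close in $T$, and we do not know whether they must coincide for some finite $T$. In Theorem \ref{nearConstant}(b) the number $\epsilon$ depends on $\delta$, so the theorem does not give uniqueness among all nearly constant speeds.
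\end{remark}

\end{document}
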